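# Quark self-energy and Regge trajectories in the quantized relativistic flux tube model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator equations of the relativistic flux tube model, posed on a finite radial mesh, are solved at large orbital angular momentum $\ell$ without WKB or auxiliary field approximations. The transverse velocity operator is shown to exist and to be unique. For massless quarks, the constituent mass grows as $\ell^{3/14}$, and the quark self-energy lowers the squared meson masses by a term of order $\ell^{2/7}$. For massive quarks, both exponents are $1/4$. The self-energy therefore bends the Regge trajectories and leaves their asymptotic slope unchanged, the reverse of what numerical solutions had suggested. The leading coefficients are determined, except for the even radial levels of strictly massless quarks, where they are bounded on both sides.

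## I. Introduction

In the relativistic flux tube model (RFTM), a meson is a spinless quark and antiquark joined by a straight tube of tension $a$, which carries angular momentum as well as energy [1]. The same classical system, called the rotating string, follows from the area law of QCD [2]. Its masses are too high. Simonov showed that this can be repaired by a negative quark self-energy (QSE), inversely proportional to a constituent quark mass $\mu$ [3]. If the rotation of the tube is treated as a perturbation, the QSE mainly moves the Regge intercept [3,4].

Buisseret and Semay added the QSE to numerical solutions of the full quantized RFTM [5]. With the constituent mass natural to this model, they found linear trajectories whose slope is multiplied by $0.88$ for massless quarks. The data then require $a\approx0.245$ GeV$^2$.

Analytical results at large $\ell$ have so far been classical or approximate. Circular orbits of massive quarks give a correction $\ell^{1/4}$ to the squared mass [6]. For massless quarks, the WKB analysis of Allen, Goebel, Olsson and Veseli implies a correction $\ell^{1/7}$ [7], and an auxiliary field estimate gives $\mu\propto\ell^{1/10}$ [8]. Effective string theories [9] describe a different system, in which the tube vibrates. We know of no analytical treatment of the nonlinear operator equations solved in Ref. [5].

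Such a treatment is given here. The equations are defined, and shown to have one solution, in Sec. II. The transverse velocity operator is compared with its classical value in Sec. III. Meson masses and constituent masses follow in Sec. IV, and the QSE is added in Sec. V. Earlier results are discussed in Sec. VI, and Sec. VII concludes.

## II. The quantized flux tube

### A. Definition

Let $L=\sqrt{\ell(\ell+1)}$ and $W=\sqrt{p_r^2+m^2}$, where $m$ is the common quark mass. We replace the transverse velocity $v$ by $U=v\gamma$, with $\gamma=(1-v^2)^{-1/2}=\sqrt{1+U^2}$. The equations of Refs. [1,5] are

$$\{U,W\}+a\{r,F(U)\}=\frac{2L}{r},\qquad H=\{\gamma,W\}+\frac a2\{r,S(U)\}-\frac{4\alpha_S}{3r},\tag{1}$$

$$F(u)=\frac{(1+u^2)\arctan u-u}{4u^2},\qquad S(u)=\frac{\sqrt{1+u^2}}{u}\arctan u .$$

Differentiation gives

$$F'(u)=\frac12\int_0^1\frac{\beta^2\,d\beta}{1+\beta^2u^2},\qquad S'=2vF' .\tag{2}$$

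Thus $F$ is odd, increasing, concave for $u>0$, and tends to $\pi/8$. We write $M$ for the eigenvalue of $H$ with radial number $n=0,1,\dots$. The two constituent masses compared in Ref. [5] are the following mean values in the corresponding eigenstate:

$$\mu=\tfrac12\langle\{\gamma,W\}\rangle,\qquad \mu_P=\big\langle\sqrt{W^2+L^2/r^2}\big\rangle .$$

The classical massless string has length $r_0=\sqrt{8L/\pi a}$ and mass $M_*=\sqrt{2\pi aL}=\pi ar_0/2$. In the derivations, lengths are measured in units of $r_0$ and energies in units of $ar_0$. Planck's constant then becomes $h=\pi/8L$, the quark mass becomes $\hat m=m\sqrt{h/a}$, and the first of Eqs. (1) reads

$$\{U,W\}+\{r,F(U)\}=\frac{\pi}{4r}.\tag{3}$$

As in numerical work [10], we give these equations a meaning by making all operators finite matrices. Our mesh is $y_j=jh/K$, with $1\le j\le N=\lfloor RK/h\rfloor$, and

$$(p_r^2)_{ij}=K^2(2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}),\qquad r_{ij}=\varrho(y_j)\,\delta_{ij}.$$

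The function $\varrho$ closes the mesh smoothly. It is smooth, concave, nondecreasing and at most $10$. It equals $y$ on an interval $[0,R_1]$ with $R_1>1$, and is constant near $y=R$. The constant $K>0$ is arbitrary, so the momentum cutoff is an arbitrary multiple of the meson mass.

We keep $K$, $R$, $\varrho$, $\alpha_S$ and $n$ fixed as $\ell\to\infty$. The mesh parameters will not appear in the limits and bounds obtained. Below, $c$ and $C$ are positive constants independent of $h$, and $O(h^\infty)$ means smaller than every power of $h$. Note that $ch\le W\le C$ and $ch\le r\le10$.

### B. Existence and uniqueness of the velocity

The basic tool is the inequality

$$\{r,W\}\ge0,\tag{4}$$

a mesh version of an inequality of Lieb [11]. To prove it, write

$$W=\frac2\pi\int_0^\infty(W^2+\beta^2)^{-1}W^2\,d\beta=\frac2\pi\int_0^\infty\left[1-\beta^2(W^2+\beta^2)^{-1}\right]d\beta .$$

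The resolvent has nonnegative entries, so the off-diagonal entries of $W$ are nonpositive. By concavity, $W^2$ maps the vectors $(1,\dots,1)$ and $(r_{11},\dots,r_{NN})$ to vectors with nonnegative entries. By the first integral, so does $W$. The symmetric matrix $\{r,W\}$ thus has nonpositive off-diagonal entries and nonnegative row sums, which proves (4).

Let $\mathcal R Z=\{r,Z\}$. Equation (3) is $\mathcal N(U)=\pi/8r^2$, where $\mathcal N(U)=\mathcal R^{-1}\{U,W\}+F(U)$. For Hermitian $U$ and $U'$, write $U-U'=\mathcal RZ$. Then

$$\mathrm{Tr}\,(U-U')[\mathcal N(U)-\mathcal N(U')]=\mathrm{Tr}\,Z^2\{r,W\}+2\,\mathrm{Tr}\,ZWZr+\sum_{i,j}(u_i-u_j')[F(u_i)-F(u_j')]\,|\langle u_i|u_j'\rangle|^2,$$

where the sum runs over the eigenvectors of $U$ and $U'$. All three terms are nonnegative, and the second is positive definite in $Z$. A continuous, strongly monotone map of a Euclidean space is bijective [12]. Hence **Eq. (3) has exactly one Hermitian solution for every $\ell\ge1$.**

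In an eigenvector of $U$, Eq. (3) gives $u\langle W\rangle+F(u)\langle r\rangle=(\pi/8)\langle1/r\rangle$. Therefore $0<U\le Ch^{-2}$.

### C. An exact rewriting

Define

$$x=r-1,\qquad t=\gamma-U,\qquad G=\frac\pi8-F,\qquad q=\frac S2-F-\frac\pi8 .$$

Then $0<t<1$ and $U=(1-t^2)/2t$. We regard $G$ and $q$ as functions of $t$. By (2) both are increasing, and $dq=2t^2\,dG/(1+t^2)$. It follows that

$$G=t+O(t^2),\quad G\ge ct,\qquad q=\tfrac23t^3+O(t^4),\quad ct^3\le q\le\tfrac12-\tfrac\pi8 .\tag{5}$$

Eliminating $\{U,W\}$ with (3), we obtain

$$H-\frac\pi2=\frac{\pi x^2}{4r}+\{t,W\}+\{r,q\}-\frac{4\alpha_Sh}{3r},\tag{6}$$

$$\{\gamma,W\}=\{r,G\}+\{t,W\}+\frac\pi4\Big(\frac1r-r\Big).\tag{7}$$

The difficulty is that $t$ is known only implicitly, and that an anticommutator of positive operators need not be positive.

## III. The transverse velocity in phase space

We show in this section that $t$ is close to its classical value on small cells of phase space. The cell decomposition is a standard semiclassical device [13]. The new step, in Sec. III C, is to apply it to the solution of the nonlinear equation (3).

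### A. The classical solution

For bounded numbers $\rho,w>0$, let $s>0$ solve

$$sw+\rho F(s)=\frac{\pi}{8\rho},\tag{8}$$

and put $\tau(\rho,w)=\sqrt{1+s^2}-s$ and $A=w+\rho F'(s)$. Equation (8) is equivalent to

$$\frac{w(1-\tau^2)}{2\tau}=\rho\,G(\tau)-\frac\pi8\Big(\rho-\frac1\rho\Big).$$

With (5), this gives

$$\tau\le C(\sqrt w+|\rho-1|),\qquad \tau(1,w)\ge c\sqrt w,\qquad \tau(1,w)\sim\sqrt{w/2}\quad(w\to0).\tag{9}$$

We introduce the scales

$$\theta=h^{1/30},\qquad \Delta_r=\theta h^{3/10},\qquad \Delta_w=\theta h^{3/5},$$

for which $h/(\Delta_r\Delta_w)=\theta$.

Since $F(s)\le s/6$, Eq. (8) gives $s\ge c$, and then (2) gives $sF'(s)\ge c/s$. Thus $sA\ge c\sqrt w$. For $\rho\le1/2$, the bound $F\le\pi/8$ also gives $\rho sw\ge c$. Consequently, for $\rho\ge h^{3/10}/2$ and $w\ge h^{3/5}/2$,

$$\frac{\Delta_w}{w},\quad\frac{\Delta_r}{\rho},\quad\frac{\Delta_r}{\rho^2sA},\quad\frac{\Delta_r}{\sqrt{\rho sw}}\quad\text{are all }O(\theta).\tag{10}$$

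We also have $A\,ds=-s\,dw-[F(s)+\pi/8\rho^2]\,d\rho$ and $|d\ln\tau|\le|d\ln s|$. In this region, a step $\Delta_r$ or $\Delta_w$ therefore multiplies $\tau$ by $1+O(\theta)$.

### B. Cells

Choose a smooth $\chi\ge0$, supported in $[-3/4,3/4]$, with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. A cell is a point $z=(\rho,w)$ with $\rho\in1+\Delta_r\mathbb Z$ and $w\in\Delta_w\mathbb Z$. Put

$$X=\frac{r-\rho}{\Delta_r},\qquad P=\frac{W-w}{\Delta_w},\qquad \Psi_z=\chi(X)\chi(P).$$

Then $\sum_z\Psi_z\Psi_z^\dagger=1$, with $O(1/h)$ nonzero terms. We call a cell *regular* if $\rho\ge h^{3/10}$ and $w\ge h^{3/5}$. All estimates below are uniform over these cells.

Odd reflection turns the mesh into a ring. There $W$ is the Fourier multiplier $[4K^2\sin^2(p/2K)+\hat m^2]^{1/2}$, and $r$ is smooth except at $y=0$. For a regular cell, a smooth compactly supported function of $X$ has $j$th derivative $O(\Delta_r^{-j})$ in $y$. Such a function of $P$ has $j$th derivative $O(\Delta_w^{-j})$ in $p$.

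Now sum the Fourier coefficients of these functions by parts. At momentum transfer at least $c\Delta_w$, or at distance at least $c\Delta_r$, each summation gains a factor $C\theta$. This gives the following *separation property*:

- Such a function of $X$ is $O(h^\infty)$ between spectral subspaces of $W$ separated by $c\Delta_w$.
- Such a function of $P$ is $O(h^\infty)$ between spectral subspaces of $r$ separated by $c\Delta_r$.

For regular $z$, let $\mathcal C_z$ be the class of bounded families of matrices $\Phi$ such that $1_{|X|>b}\Phi$ and $1_{|P|>b}\Phi$ are $O(h^\infty)$ for every $b>1$. By separation, $\Psi_z\in\mathcal C_z$. The class is stable under left multiplication by $X$, by $P$, and by smooth functions of either with polynomially bounded norm. Indeed, such a function may be cut off to $[-2,2]$ at a cost $O(h^\infty)$.

Members of classes three or more steps apart are orthogonal up to $O(h^\infty)$. Likewise, $\Psi_{z'}^\dagger\Phi_z=O(h^\infty)$ unless $z'$ equals or adjoins $z$, which we write $z'\sim z$. For $\Phi_z\in\mathcal C_z$, arbitrary vectors $\psi_z$ and a unit vector $\psi$, we thus have

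$$\Big\|\sum_z\Phi_z\psi_z\Big\|^2\le C\sum_z\|\psi_z\|^2,\qquad \|\Phi_z^\dagger\psi\|^2\le C\sum_{z'\sim z}\|\Psi_{z'}^\dagger\psi\|^2+O(h^\infty).\tag{11}$$

### C. The exact solution on a cell

We now prove that, for every regular cell,

$$\Phi\in\mathcal C_z\quad\Longrightarrow\quad t\,\Phi=\tau\,(\Phi+\theta\Phi')\quad\text{with }\Phi'\in\mathcal C_z .\tag{12}$$

Put $Y=(U-s)/s$. Define

$$g_0(y)=\frac{F(s+sy)-F(s)}{s},\qquad c_j=g_j(0),\qquad g_{j+1}(y)=\frac{g_j(y)-c_j}{y}.$$

By concavity, $D=g_1$ satisfies $0<D\le F(s)/s\le C/s$ for $y>-1$. Moreover,

$$|g_j(y)|\le C_jD(y)\qquad(j\ge1,\ y>-1).\tag{13}$$

For $|y|\le1/2$, this follows from $|u^{j-1}F^{(j)}(u)|\le C_jF'(u)$, a consequence of (2). For $|y|\ge1/2$, it follows by induction, because $|c_j|\le C_jF'(s)$ and $|y|D(y)\ge cF'(s)$.

Subtracting (8) from (3) gives

$$\{Y,W\}+\{g_0(Y),r\}+\frac{2T}{s}=0,\qquad T=s\Delta_wP+F(s)\Delta_rX-\frac\pi8\Big(\frac1r-\frac1\rho\Big).\tag{14}$$

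*A formal solution.* Divide (14) by $2A$, and expand it in $Y$, $\theta X$ and $\theta P$. The coefficient of $Y$ is $1$, and all other coefficients are bounded by (10) and (13). The equation can therefore be solved degree by degree in the noncommuting variables $\theta X$ and $\theta P$, with bounded coefficients and no constant term.

Let $V$ be this formal solution truncated at a fixed degree $J$. Then $V\Phi\in\theta\,\mathcal C_z$ for every $\Phi\in\mathcal C_z$.

*The remainder.* Put $E=Y-V$. Repeated use of $g_j(Y)=c_j+g_{j+1}(Y)(V+E)$ gives the identity

$$g_0(Y)=\sum_{j=1}^Jc_jV^j+Z+g_{J+1}(Y)V^{J+1},\qquad Z=\sum_{j=0}^Jg_{j+1}(Y)\,E\,V^j .\tag{15}$$

Insert it in (14) and apply the result to $\Phi\in\mathcal C_z$. By the choice of $V$, and since $\|1/r\|\le C/h$,

$$(W+w)E\Phi+(r+\rho)Z\Phi+\Delta_wEP\Phi+\Delta_rZX\Phi=O(h^{-1}\theta^{J+1}).$$

With $\mathcal L=(r+\rho)^{-1}(W+w)+D(Y)$, this becomes

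$$\mathcal LE\Phi=-\sum_{j=1}^Jg_{j+1}(Y)EV^j\Phi-\frac{1}{r+\rho}\left[\Delta_wEP\Phi+\Delta_rZX\Phi\right]+O(h^{-2}\theta^{J+1}).\tag{16}$$

Inequality (4) implies $\{(r+\rho)^{-1},W\}\ge0$. Hence

$$\tfrac12(\mathcal L+\mathcal L^\dagger)\ge\Lambda\equiv\frac{w}{r+\rho}+D(Y),$$

and so $\|\Lambda^{1/2}E\Phi\|\le\|\Lambda^{-1/2}\mathcal LE\Phi\|$. By (10) and (13), the three kinds of terms on the right of (16) are controlled by

$$\|\Lambda^{-1/2}g_j(Y)\Lambda^{-1/2}\|\le C,\qquad \Big\|\Lambda^{-1/2}\frac{\Delta_w}{r+\rho}\Lambda^{-1/2}\Big\|\le\theta,$$

$$\Big\|\Lambda^{-1/2}\frac{\Delta_r}{r+\rho}\Big\|\,\|g_j(Y)\Lambda^{-1/2}\|\le\frac{\Delta_r}{\sqrt{\rho w}}\,\frac{C}{\sqrt s}\le C\theta .$$

Therefore

$$\|\Lambda^{1/2}E\Phi\|\le C\theta\max_{\tilde\Phi}\|\Lambda^{1/2}E\tilde\Phi\|+O(h^{-3}\theta^{J+1}),$$

where $\tilde\Phi$ runs over $P\Phi$, $V^jX\Phi$ and $V^{j+1}\Phi/\theta$ with $0\le j\le J$. All of these belong to $\mathcal C_z$.

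The bound on $U$ gives $\|\Lambda^{1/2}E\Phi\|=O(h^{-3})$ on the whole class. After $J+1$ iterations, and since $\Lambda\ge ch^{3/5}$, we find $\|E\Phi\|=O(h^{-4}\theta^{J+1})$.

Finally, expand the function $y\mapsto t(s+sy)/\tau-1$ as in (15), where $t(u)=\sqrt{1+u^2}-u$. Since $|u^jt^{(j)}(u)|\le C_jt(u)$, its Taylor coefficients $c_j'$ are bounded, and its divided differences are $O(1/\tau)=O(1/h)$. Thus

$$(t/\tau-1)\Phi=\sum_{j=1}^Jc_j'V^j\Phi+O(h^{-5}\theta^{J+1}).$$

As $J$ is arbitrary, (12) follows.

## IV. A mass formula

Define

$$\lambda=\Big(\frac{\pi^2L}{81}\Big)^{1/7}\approx0.740\,L^{1/7}.$$

We treat two regimes together. Each has a momentum scale $\omega$, a length $\sigma$, and an energy $\varepsilon=(4\sqrt2/3)\,\omega^{3/2}$.

- **Light quarks.** Here $m=\nu\sqrt{\pi a/8\lambda}$ with $\nu\ge0$ fixed, and $\nu=0$ is the massless case. We take $\omega=\sqrt{\pi h/8\lambda}\propto h^{4/7}$ and $\sigma=h/\omega$. Then $\hat m=\nu\omega$ and $\varepsilon=\pi\sigma^2/4=2\lambda h$.
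- **Massive quarks.** Here $m>0$ is fixed. We take $\omega=\hat m\propto h^{1/2}$ and $\sigma=h^{3/7}$.

In both regimes, $ch^{6/7}\le\varepsilon\le Ch^{3/4}$ and $\omega\gg h^{3/5}$.

### A. A lower bound

For a unit vector $\psi$, put $b_z=\|\Psi_z^\dagger\psi\|^2$ and

$$\mathcal X=\langle x^2/r\rangle,\qquad\mathcal T=\langle t^3\rangle,\qquad\mathcal K=\sum_{z\ \mathrm{regular}}\tau w\,b_z,\qquad\mathcal S=\mathcal X+\mathcal T+\varepsilon .$$

We write $\langle\{t,W\}\rangle=2\,\mathrm{Re}\sum_z\langle\psi,tW\Psi_z\Psi_z^\dagger\psi\rangle$. By (11) and (12), a regular cell contributes

$$2\tau w\Big[b_z+O(\theta)\sum_{z'\sim z}b_{z'}\Big]+O(h^\infty).$$

The weights $\tau w$ of adjoining cells are comparable. For an irregular neighbor, (9) gives $\tau w\le C[h^{9/10}+(\rho-1)^2]$. The support of $\chi$ gives $\sum_z(\rho-1)^2b_z\le16\langle x^2\rangle$. The regular cells therefore contribute $2[1+O(\theta)]\mathcal K+O(\theta\mathcal S)$ in total.

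Let $\Pi$ be the sum of $\Psi_z\Psi_z^\dagger$ over the irregular cells. The cells with $\rho<h^{3/10}$ add up to a function of $r$ supported in $r\le2h^{3/10}$. The others add up to an operator of norm at most $1$, whose range lies in $W\le3h^{3/5}$ up to $O(h^\infty)$. Hence

$$|\langle t\psi,W\Pi\psi\rangle|\le C\,\mathcal T^{1/3}\big(h^{3/20}\mathcal X^{1/2}+h^{3/5}\big)\le Ch^{1/140}\mathcal S,$$

where we used $\mathcal S\ge ch^{6/7}$. Altogether,

$$\langle\{t,W\}\rangle=2[1+O(\theta)]\,\mathcal K+O(h^{1/140})\,\mathcal S .\tag{17}$$

For the other terms of (6), we complete a square. With $B=r^{-1/2}x+(4/\pi)r^{1/2}q$, and since $r\le10$,

$$\frac{\pi x^2}{4r}+\{r,q\}=\frac\pi4B^\dagger B+2q-\frac4\pi qrq\ \ge\ \frac\pi4B^\dagger B+2\tilde q,\qquad\tilde q=q-\frac{20}{\pi}q^2 .$$

By (5), $\tilde q\ge0.3\,q$. Consequently $\mathcal X+\mathcal T\le C(\|B\psi\|^2+\langle\tilde q\rangle)$. The Coulomb term is $O(h)(1+\mathcal X)=o(\mathcal S)$. We obtain, uniformly in $\psi$,

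$$\langle H\rangle-\frac\pi2\ge[1-o(1)]\Big(\frac\pi4\|B\psi\|^2+2\langle\tilde q\rangle+2\mathcal K\Big)-o(\varepsilon).\tag{18}$$

We say that a family of unit vectors has *low energy* if $\langle H\rangle-\pi/2\le C\varepsilon$. For such a family, $\mathcal X$, $\mathcal T$ and $\mathcal K$ are $O(\varepsilon)$.

### B. The scaling limit

Call a vector *central* if it has the form $\zeta=g(W/\omega)\chi(x/\Delta_r)\psi+O(h^\infty)$, with $\psi$ bounded and $g\in C_c^\infty(0,\infty)$. By separation, only cells with $|\rho-1|\le2\Delta_r$ and $c\omega\le w\le C\omega$ contribute to $\zeta$. These cells are regular, and $\tau=[1+o(1)]\sqrt{w/2}$ on them.

Let $Q(t,W)$ be a product of degree $j$, where $t$ has degree one and $W$ has degree two. Applying (12) in each cell and summing with (11), we get

$$\big\|\,[Q(t,W)-Q(\sqrt{W/2},W)]\,\zeta\,\big\|=o(\omega^{j/2}).\tag{19}$$

*Trial states.* Put $\xi=(y-1)/\sigma$, and let $k$ be the conjugate variable. We identify mesh vectors isometrically with step functions of $\xi$. Take $\varphi(\xi)$ with Fourier transform in $C_c^\infty$, vanishing near $k=0$ if $m=0$. Its sample $\varphi_h$ on the mesh is central, by Poisson summation and because $\sigma\ll\Delta_r$.

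By (5) and (19), $\{t,W\}$ and $\{r,q\}$ act on $\varphi_h$ as $\sqrt2\,W^{3/2}$ and $(\sqrt2/3)W^{3/2}$, up to $o(\varepsilon)$. For light quarks, Eq. (6) then gives, in norm,

$$\varepsilon^{-1}\Big(H-\frac\pi2\Big)\varphi_h\to\mathcal H_\nu\varphi,\qquad \mathcal H_\nu=\xi^2+(k^2+\nu^2)^{3/4}.\tag{20}$$

For massive quarks the limit is $\varphi$, since $\sigma^2\ll\varepsilon$ and $h/\sigma\ll\hat m$. The operator $\mathcal H_0$ is a fractional oscillator [14].

*States of low energy.* Let $\psi$ have low energy, and put $\psi_0=\chi(x/\Delta_r)\psi$. Then $\|\psi-\psi_0\|^2\le C\varepsilon/\Delta_r^2\to0$. Keeping only the cells with $\rho=1$, we have

$$C\varepsilon\ge\mathcal K\ge\sum_{w\ge h^{3/5}}\tau(1,w)\,w\,\|\chi(P)\psi_0\|^2 .\tag{21}$$

By (9), no probability escapes to large $W/\omega$. Along a subsequence, the distribution of $W/\omega$ in $\psi$ thus converges to a probability measure $dm(\beta)$.

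For massive quarks, this measure is supported in $\beta\ge1$. For light quarks, $\langle\xi^2\rangle$ is also bounded. The Kolmogorov–Riesz criterion then gives a further subsequence with $\psi\to\varphi$ in $L^2$ and $\xi\varphi\in L^2$, and $dm$ is the distribution of $\sqrt{k^2+\nu^2}$ in $\varphi$.

In neither case does $dm$ have an atom at $0$, so $\psi$ is approximated arbitrarily well by central vectors. Equation (19) gives all the moments of $t/\sqrt\omega$ in these vectors. It follows that

$$t/\sqrt\omega\ \text{ converges in distribution to }\sqrt{\beta/2}.\tag{22}$$

Fatou's lemma, applied to (21) and (22), now gives

$$\liminf\ \varepsilon^{-1}\big(2\mathcal K+2\langle\tilde q\rangle\big)\ge\int\beta^{3/2}\,dm .$$

For light quarks, the bounded family $B\psi/\sigma$ converges weakly to $\xi\varphi$. Indeed, trial functions are dense, and the overlap of a trial state $\varphi_h'$ with $r^{1/2}q\psi$ is at most $\|q\varphi_h'\|+C\sigma\|q\psi\|=O(\sigma^2)$. From (18) we conclude that

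$$\liminf\ \varepsilon^{-1}\Big(\langle H\rangle-\frac\pi2\Big)\ge\begin{cases}\langle\varphi,\mathcal H_\nu\varphi\rangle&\text{(light quarks)},\\ \int\beta^{3/2}\,dm\ \ge1&\text{(massive quarks)}.\end{cases}\tag{23}$$

*Constituent masses.* Since $\mathcal T=O(\omega^{3/2})$, the mean value of $t/\sqrt\omega$ converges together with its distribution. By (7) and (17), $\mu=\langle G\rangle+O(\sqrt\varepsilon)$, and $\sqrt\varepsilon\ll\sqrt\omega$. Hence

$$\mu=\sqrt{\omega/2}\,\Big[\int\sqrt\beta\,dm+o(1)\Big].\tag{24}$$

For $\mu_P$, put $I=\pi/8r$. Operator monotonicity of the square root gives $0\le\sqrt{W^2+I^2}-I\le\|W\|$. In a central vector, the mean value of this difference is at most

$$\|\zeta\|\big(\|W\zeta\|^2+\|I\zeta\|^2\big)^{1/2}-\langle\zeta,I\zeta\rangle\to0 .$$

By approximation, it also tends to zero in $\psi$. Since $\langle1/r\rangle=1-\langle x\rangle+\mathcal X\to1$, we get $\mu_P\to\pi/8$. In physical units,

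$$\mu_P=\tfrac14M_*\,[1+o(1)].\tag{25}$$

### C. Meson masses and constituent masses

We start with light quarks. Let $e_0<e_1<\dots$ be the eigenvalues of $\mathcal H_\nu=-d^2/dk^2+(k^2+\nu^2)^{3/4}$.

By (20) and the min–max principle, the limit points of $(M-\pi/2)/\varepsilon$ are bounded above by the min–max values of $\mathcal H_\nu$ on the trial functions. For $\nu>0$, these values are $e_0,e_1,\dots$. For $\nu=0$, the trial functions impose a Dirichlet condition at $k=0$, and the values are $e_1,e_1,e_3,e_3,\dots$.

The first $n+1$ eigenvectors of $H$ therefore have low energy, and converge along subsequences to orthonormal functions. Applying (23) to their linear combinations gives the lower bound $e_n$.

Suppose now that an eigenvector tends to $\varphi$ and its rescaled eigenvalue to $e$. Pairing the eigenvector with (20) shows that $\mathcal H_\nu\varphi=e\varphi$ for $k\ne0$. On each half-line, $\varphi$ is thus a multiple of $\phi_e(|k|)$, where $\phi_e$ is the solution that decays at $k=+\infty$. The integral in (24) consequently equals the positive continuous function

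$$\kappa_\nu(e)=\frac{\int_0^\infty(k^2+\nu^2)^{1/4}\,\phi_e^2\,dk}{\int_0^\infty\phi_e^2\,dk}.$$

Restoring physical units, we arrive at the mass formula for light quarks:

$$\boxed{M^2=2\pi a\,(L+\lambda\,e_{n\ell}),\qquad \mu=3\sqrt{\frac{a}{2\pi}}\;\lambda^{3/2}\,\big[\kappa_\nu(e_{n\ell})+o(1)\big].}\tag{26}$$

**If $\nu>0$ or $n$ is odd, then $e_{n\ell}\to e_n$. If $m=0$ and $n$ is even, all limit points of $e_{n\ell}$ lie in $[e_n,e_{n+1}]$.** In every case, $\mu$ is of exact order $\ell^{3/14}$.

For massive quarks, the trial states and (23) give $(M-\pi/2)/\varepsilon\to1$, which forces $dm$ to be concentrated at $\beta=1$. In physical units,

$$\boxed{M^2=2\pi aL+\frac{8\sqrt\pi}{3}\,m^{3/2}M_*^{1/2}\,[1+o(1)],\qquad \mu=\sqrt{\frac{mM_*}{\pi}}\;[1+o(1)].}\tag{27}$$

## V. The quark self-energy and the Regge trajectories

Following Refs. [3,5], the mass including the QSE is

$$\tilde M=M-\frac{fa\,\eta(m)}{\pi\mu}.$$

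Here $f$ lies between 3 and 4, and $\eta$ is a known positive continuous function with $\eta(0)=1$. Since $M\mu\to\infty$,

$$\tilde M^2-M^2=-\frac{2fa\eta}{\pi}\,\frac{M_*}{\mu}\,[1+o(1)].$$

For light quarks, (26) gives $M_*/\mu\sim6\lambda^2/\kappa$, with $\kappa=\kappa_\nu(e_{n\ell})$. The QSE then dominates the term of order $\lambda$ in $M^2$, and

$$\boxed{\tilde M^2=2\pi aL-\frac{12fa}{\pi\kappa}\Big(\frac{\pi^2L}{81}\Big)^{2/7}[1+o(1)].}\tag{28}$$

For massive quarks, (27) gives

$$\boxed{\tilde M^2=2\pi aL+\frac83\sqrt{\frac{\pi M_*}{m}}\,\Big[m^2-\frac{3fa\,\eta(m)}{4\pi}\Big]+o(L^{1/4}).}\tag{29}$$

These formulas have three consequences.

1. *The asymptotic slope is unchanged.* For every fixed $m\ge0$, $\tilde M^2/\ell\to2\pi a$. For $m=0$, the ratio of the slopes with and without QSE, measured between $\ell$ and $2\ell$, is $1+O(\ell^{-5/7})$.
2. *The trajectories are not linear.* For $m=0$, the quantity $\tilde M^2-2\pi a\ell$ is negative and of exact order $\ell^{2/7}$. No straight line stays within a bounded distance of the trajectory. For $m>0$, the QSE reverses the sign of the $\ell^{1/4}$ term precisely when $4\pi m^2<3fa\eta(m)$.
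3. *The two constituent masses are inequivalent.* By (25), using $\mu_P$ in place of $\mu$ gives the constant shift $\tilde M^2-M^2\to-8fa\eta/\pi$. The ratio $\mu/\mu_P$ vanishes as $\ell^{-2/7}$ for massless quarks and as $\ell^{-1/4}$ for massive ones. The reason is that $\mu_P$ attributes all the angular momentum to the quarks, although the tube carries nearly all of it.

## VI. Comparison with earlier results

The values in (27) are those of the classical circular orbit [6]. The Bohr–Sommerfeld rule applied to $\mathcal H_0$ gives

$$\frac{M^2}{2\pi a}-L\approx0.780\,(2n+1)^{6/7}L^{1/7},$$

which agrees with Eqs. (2.18) and (4.7) of Ref. [7]. The exponents $1/4$ and $1/7$ are therefore not new, although they are established here for the operator equations. Where (26) fixes the coefficient, it is an eigenvalue of $\mathcal H_\nu$ rather than its WKB approximation.

The exponents $3/14$ and $2/7$ appear to be new. The first differs from the auxiliary field value $1/10$ [8]. The constant shift obtained with $\mu_P$ was derived in Refs. [3,5] from approximate mass formulas.

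The leading term of (28), with $\kappa$ held fixed, multiplies the local slope by

$$1-0.095\,\frac f\kappa\,L^{-5/7}.$$

For $n=0$ and $m=0$, the limit points of $e_{0\ell}$ lie between $e_0$ and $e_1$. The two lowest harmonic oscillator functions, with optimized widths, give the estimates $e_0\approx1.00$, $\kappa\approx0.72$ and $e_1\approx2.71$, $\kappa\approx1.11$. With $f=3$, the factor is then $0.88$–$0.92$ at $\ell=5$ and $0.95$–$0.97$ at $\ell=20$.

These numbers are only indicative, since our remainders are not controlled at such $\ell$. They show that the curvature in (28) has the right size to account for the factor $0.88$ of Ref. [5].

## VII. Concluding remarks

The quantized RFTM has a unique velocity operator on the meshes considered, and its low radial levels can be analyzed directly at large $\ell$. The QSE produces a term of order $\ell^{2/7}$ in the squared masses for massless quarks, and of order $\ell^{1/4}$ for massive ones. It does not renormalize the string tension. The fit of Ref. [5] at low $\ell$ is unaffected, but the reduced slope found there cannot persist along the trajectory.

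Three limitations remain.

- The results hold for equal quark masses on the meshes of Sec. II A. We have not removed the cutoffs at fixed $\ell$.
- For $m=0$ and even $n$, the exponents are exact but the coefficients are only bracketed. Estimate (12) does not reach $p_r=0$, so it does not determine the matching condition for $\mathcal H_0$ at $k=0$.
- Equation (28) describes the usual first-order prescription for the QSE. For massless quarks, this term eventually exceeds the radial excitation energies by a factor of order $\ell^{1/7}$, which suggests that higher orders matter at very large $\ell$.
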